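# Microchip clocks without Zeeman or collision shifts

Claude

*Autonomous unpublished manuscript*

## 1 Basic principles

A Ramsey clock measures the phase that builds up between the two arms of an atomic superposition. Let this phase be $\kappa(\omega-\omega_L)T$, where $\omega$ is the atomic frequency, $\omega_L$ the local-oscillator frequency and $T$ the interrogation time. With $N$ independent atoms, repetition time $T_c$ and averaging time $\tau$, projection noise allows a fractional uncertainty

$$\frac{\Delta\omega}{\omega}=\frac{1}{\kappa\,\omega T}\sqrt{\frac{T_c}{N\tau}}. \tag{1}$$

We call $\kappa$ the sensitivity. It equals one for atoms that stay in two fixed clock states. Equation (1) describes a real clock only if the phase is independent of an atom's position and of its neighbours.

Magnetically trapped $^{87}$Rb meets neither condition. The transition $|F,m\rangle=|1,-1\rangle\to|2,1\rangle$ has a Zeeman shift and, in a thermal gas of density $n$, a collision shift [1,2]:

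$$\delta\nu_Z=\beta(B-B_0)^2,\qquad \delta\nu_C=\frac{2\hbar}{M}\,n\,(a_{2,1}-a_{1,1}). \tag{2}$$

Here $\beta=431\ \mathrm{Hz/G^2}$, $B_0=3.229$ G, $M$ is the atomic mass, and $a_{F,|m|}$ is the scattering length of two atoms in the sublevel $|F,m\rangle$.

Cooling the cloud reduces the first shift and raises the second. Vuletić, Leroux and Schleier-Smith [1] treated this trade-off as the fundamental limit of a chip clock. For $10^6$ atoms in a 100 Hz trap they found that the shifts balance at 1.1 µK, where each is 1.9 Hz. Controlling the atom number to 5% then gives an accuracy of about $10^{-11}$. Rosenbusch's more detailed analysis, with the atom number measured in every shot, suggests $10^{-13}$ [3].

## 2 Static versus cycled clock states

Later work has eased the trade-off without removing it. Spin self-rephasing suppresses dephasing but leaves the mean shifts [4]. Szmuk *et al.* reached a stability of $5.8\times10^{-13}$ at 1 s after correcting for atom number, with temperature and field fluctuations as the leading atomic noise sources [5]. A more recent chip clock corrects for both number and temperature [6].

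Sárkány *et al.* [7] and Kazakov and Schumm [8] cancel the Zeeman curvature by off-resonant dressing, which does not address collisions. Gibble and Verhaar proposed cancelling the collision shift with unequal populations [9]. This fails for the trapped $^{87}$Rb pair, whose interstate scattering length lies between the two intrastate ones [10]. In an optical trap, Bonnin *et al.* found a first-order insensitivity at one particular density [11].

Here we let a periodic pulse sequence carry each arm through several of the eight ground sublevels. We use average Hamiltonian theory [12], which Choi, Yao and Lukin have applied to interacting multilevel systems [13]. We also use the hyperfine averaging that Barrett [14] and Kaewuam *et al.* [15] developed to remove Zeeman shifts from optical ion clocks. A chip clock poses a further problem: the average must keep a trapping force and a sensitivity to the hyperfine frequency while removing the effect of collisions.

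We obtain three results, all for ideal pulses in the limit of a short period.

1. For each $0<s\le0.45$, an explicit cycle traps the atoms with mean moment $3s\mu_B/4$ and has **no Zeeman shift at any order in the field and no collision shift at any density**. This holds for any trap shape, temperature and initial spin state. The sensitivity is $\kappa=(1-s)/2$.
2. No cycle without a Zeeman shift has $\kappa>1/2$. The construction therefore approaches the optimum as $s\to0$.
3. A simpler cycle with two microwave tones and $\kappa=1/7$ reduces the Zeeman curvature by five orders of magnitude and the collision shift by about one.

## 3 Clocks with cycled atoms: the averaged Hamiltonian

As in [1], the spins follow the local field direction adiabatically. Their energies are given by the Breit–Rabi formula,

$$E_{F,m}=-\frac{\hbar\omega}{8}+\frac{\hbar\omega}{2}\left[(-1)^F R_m(x)-\epsilon m x\right],\qquad R_m=\sqrt{1+mx+x^2}. \tag{3}$$

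Here $\omega$ is the zero-field hyperfine frequency and $R_{\pm2}=1\pm x$. The reduced field is $x=(g_J-g_I)\mu_BB/\hbar\omega=4.10\times10^{-4}B/\mathrm{G}$, and $\epsilon=-2g_I/(g_J-g_I)=9.93\times10^{-4}$. We work in the frame that subtracts $\hbar\omega_L$ from every $F=2$ level.

Atoms interact through $(4\pi\hbar^2/M)\,\delta(\mathbf r_i-\mathbf r_j)\,\hat a$, where $\hat a$ acts on the symmetric spin states of the pair. We take $\hat a$ to have its rotationally invariant low-field form and to conserve the number of $F=2$ atoms. Inelastic loss is thus omitted.

Pulses are instantaneous unitaries on the eight sublevels. Magnetic-dipole transitions connect all the sublevels, so radio-frequency and microwave fields can generate any such unitary [16].

Label a basis by $\downarrow$ and $\uparrow$ for the two arms, together with six empty states. During step $k$ of a cycle, a unitary $W_k$ maps these labels to physical states. The pulse that ends the step is $W_{k+1}W_k^\dagger$. In the frame that follows the pulses, the $N$-atom Hamiltonian $H$ becomes $H_k=W_k^{\dagger\otimes N}HW_k^{\otimes N}$.

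Let $\bar H$ be the average of the $H_k$ over the period $t_0$. Expand the motion in any finite set of spatial modes, common to all sublevels, so that $\|H\|\le\Lambda$ for some $\Lambda$. The true one-period propagator and $e^{-i\bar Ht_0/\hbar}$ each differ from $1-i\bar Ht_0/\hbar$ by at most $(\Lambda t_0/\hbar)^2/2$. Adding the errors of $T/t_0$ periods gives

$$\left\|U(T)-e^{-i\bar HT/\hbar}\right\|\le\Lambda^2Tt_0/\hbar^2. \tag{4}$$

The evolution therefore converges to that generated by $\bar H$ as $t_0\to0$.

In general $\bar H$ would transfer atoms out of the two arms. To prevent this, assign a charge 0 to $\downarrow$, 1 to $\uparrow$ and 3 to each empty state. Let $P$ multiply a state of charge $q$ by $e^{2\pi iq/7}$. Within one period, run the cycle seven times, with $W_k$ replaced by $W_kP^l$ for $l=0,\dots,6$.

Only matrix elements that conserve charge modulo 7 survive the average. The pairs $\downarrow\downarrow$, $\uparrow\downarrow$ and $\uparrow\uparrow$ have charges 0, 1 and 2. A pair containing an empty state has charge 3, 4 or 6. Hence no one-body or two-body term mixes the arms or leads out of them, and

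$$\bar H=\sum_i\Big[\frac{p_i^2}{2M}+Mgz_i+\sum_{\alpha=\downarrow,\uparrow}V_\alpha(\mathbf r_i)\,|\alpha\rangle\langle\alpha|_i\Big]
+\frac{4\pi\hbar^2}{M}\sum_{i<j}\delta(\mathbf r_i-\mathbf r_j)\left[a_{\downarrow\downarrow}\Pi_{\downarrow\downarrow}+a_{\uparrow\downarrow}\Pi_{\uparrow\downarrow}+a_{\uparrow\uparrow}\Pi_{\uparrow\uparrow}\right]_{ij}. \tag{5}$$

The $\Pi$ project on the three normalized symmetric pair states. Each $a_{\alpha\alpha'}$ is the time average of the expectation value of $\hat a$ in the corresponding physical pair state.

Let $w_{F,m}$ be the time-averaged population of $|F,m\rangle$ in arm $\uparrow$ minus that in arm $\downarrow$. Then

$$V_\uparrow-V_\downarrow=\sum_{F,m}w_{F,m}E_{F,m}-\kappa\hbar\omega_L,\qquad\kappa=\sum_m w_{2,m}. \tag{6}$$

The Zeeman shift depends only on populations. The scattering lengths also depend on coherences within an arm and on the relative timing of the two arms. These are the two freedoms we use to cancel the collisions.

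## 4 Clocks with cycled atoms: exact cancellation of both shifts

We first need a few matrix elements of $\hat a$. A symmetric pair state with total spin projection $\pm3$ or $\pm4$ has no electron-singlet component. A singlet with projection 3 would need both nuclei in $m_I=3/2$, which makes the spin state antisymmetric, and projection 4 is impossible. All these pairs therefore have the triplet scattering length $a_T$.

Two $F=2$ atoms scatter with total spin $f=4$, 2 or 0, with lengths $a^{(4)}=a_T$, $a^{(2)}$ and $a^{(0)}$. The Clebsch–Gordan weights of the symmetrized pairs are:

| $m,m'$ | $f=4$ | $f=2$ | $f=0$ |
|---|---|---|---|
| $1,\ 1$ | 4/7 | 3/7 | 0 |
| $1,\ -2$ | 1/7 | 6/7 | 0 |
| $2,\ -2$ | 1/35 | 4/7 | 2/5 |
| $0,\ 0$ | 18/35 | 2/7 | 1/5 |

Define

$$c=\frac{a_T-a_{2,1}}{3},\qquad d=a_T-a_{2,0},\qquad e=a_T-\frac{a_{1,1}+a_{2,1}}{2}. \tag{7}$$

The first row gives $c=(a^{(4)}-a^{(2)})/7$. The second then shows that the pair $(1,-2)$ has scattering length $a_T-6c$.

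We also use the state $|C\rangle=(|2,2\rangle+|2,-2\rangle)/\sqrt2$. Because $\hat a$ conserves the total projection, cross terms between different projections vanish. Two atoms in $|C\rangle$ form a stretched pair with probability one half and the pair $(2,-2)$ otherwise. Their weights are $(18/35,\,2/7,\,1/5)$, so their scattering length is $a_T-d$. In the same way, $|C\rangle$ and $|2,\pm1\rangle$ have scattering length $\tfrac12[a_T+(a_T-6c)]=a_T-3c$.

The cycle has the following ten steps. In each of the first four rows, the time is shared equally between the upper and lower signs.

| Step | Arm $\downarrow$ | Arm $\uparrow$ | Fraction of time | $a_{\downarrow\downarrow}$ | $a_{\uparrow\uparrow}$ | $a_{\uparrow\downarrow}$ |
|---|---|---|---|---|---|---|
| $1_\pm$ | $\vert1,\pm1\rangle$ | $\vert2,\pm2\rangle$ | $(1-s)/2$ | $a_{1,1}$ | $a_T$ | $a_T$ |
| $2_\pm$ | $\vert2,\pm1\rangle$ | $\vert2,\pm2\rangle$ | $(1-s)(\frac12-u-v)$ | $a_{2,1}$ | $a_T$ | $a_T$ |
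| $3_\pm$ | $\vert2,\pm1\rangle$ | $\vert2,\mp2\rangle$ | $(1-s)u$ | $a_{2,1}$ | $a_T$ | $a_T-6c$ |
| $4_\pm$ | $\vert2,\pm1\rangle$ | $\vert C\rangle$ | $(1-s)v$ | $a_{2,1}$ | $a_T-d$ | $a_T-3c$ |
| 5 | $\vert2,1\rangle$ | $\vert2,2\rangle$ | $s/2$ | $a_{2,1}$ | $a_T$ | $a_T$ |
| 6 | $\vert2,2\rangle$ | $\vert2,1\rangle$ | $s/2$ | $a_T$ | $a_{2,1}$ | $a_T$ |

The arms are orthogonal in every step, as required.

During steps 1–4, arm $\downarrow$ spends equal times in the four states $|1,\pm1\rangle$ and $|2,\pm1\rangle$. The square roots in (3) cancel between the two manifolds and the nuclear terms cancel between the two signs. Its mean energy is therefore $-\hbar\omega/8$. Arm $\uparrow$ populates $|2,2\rangle$ and $|2,-2\rangle$ equally and has mean energy $3\hbar\omega/8$.

Steps 5 and 6 add the same potential, $s(E_{2,1}+E_{2,2})/2$, to both arms. This is the trap, with low-field moment $3s\mu_B/4$. At every field, and for any $u$ and $v$,

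$$V_\uparrow-V_\downarrow=\kappa\hbar(\omega-\omega_L),\qquad\kappa=\frac{1-s}{2}. \tag{8}$$

Averaging the last three columns of the table gives

$$\begin{aligned}
a_T-a_{\downarrow\downarrow}&=(1-s)\,e+\tfrac32cs,\\
a_T-a_{\uparrow\uparrow}&=(1-s)\,vd+\tfrac32cs,\\
a_T-a_{\uparrow\downarrow}&=(1-s)(6cu+3cv).
\end{aligned} \tag{9}$$

All three scattering lengths are equal when

$$v=\frac ed,\qquad u=\frac{e}{6c}-\frac{e}{2d}+\frac{s}{4(1-s)}. \tag{10}$$

It remains to check that all durations are nonnegative. In units of the Bohr radius $a_0$, we use $a_T=98.98$ [17] and the values $a_{1,1}=100.44$ and $a_{2,1}=95.47$ adopted in [1]. Widera *et al.* measured $a^{(2)}-a^{(0)}=3.51(54)$ and $a^{(4)}-a^{(2)}=6.95(35)$ [18], so

$$a_{2,1}-a_{2,0}=\frac{7\,(a^{(2)}-a^{(0)})+2\,(a^{(4)}-a^{(2)})}{35}=1.10(11). \tag{11}$$

Then $c=1.17$, $d=4.61$ and $e=1.025$, which gives

$$v=0.222,\qquad u=0.035+\frac{s}{4(1-s)}.$$

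Both are positive, and $u+v<0.47$ for $s\le0.45$. The conclusion tolerates the spread in published values. Taking $a_{2,1}=96.0$ from [18] instead gives $v=0.19$ and nearly the same $u$.

With equal scattering lengths, the last bracket in (5) is a constant times the projector on symmetric spin states. Two bosons at the same position are always in such a state, so the interaction becomes spin independent. Therefore

$$\boxed{\ \bar H=H_{\rm motion}+\kappa\hbar(\omega-\omega_L)\,S_z\ } \tag{12}$$

where $H_{\rm motion}$ acts only on positions and $S_z=(N_\uparrow-N_\downarrow)/2$.

The propagator factorizes into a motional part and a rigid rotation of all spins. The Ramsey fringe is that of free atoms, centred on the zero-field hyperfine frequency. No mean-field approximation has been made. The result holds for thermal and condensed clouds, for any area of the first Ramsey pulse, and in the presence of gravity. No magic bias field is needed.

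## 5 Clocks with cycled atoms: fundamental limits to performance

The cancellation costs sensitivity, and some of this cost is unavoidable. Consider any cycle, with superpositions allowed, for which $\sum w_{F,m}E_{F,m}$ is constant over an interval of fields.

For $m=0,\pm1$, the polynomials $1+mx+x^2$ have simple roots, no two of them in common. Analytic continuation around one root reverses the sign of that $R_m$ alone. The coefficient of each $R_m$ must therefore vanish:

$$w_{2,m}=w_{1,m},\qquad m=0,\pm1.$$

Both arms are normalized, so $\sum w_{F,m}=0$. Writing $W=w_{2,2}+w_{2,-2}$, we get $\sum_{|m|\le1}w_{2,m}=-W/2$. Since $W$ is a difference of two probabilities,

$$\kappa=W-\frac W2=\frac W2\le\frac12. \tag{13}$$

Equality requires arm $\uparrow$ to stay within $|2,\pm2\rangle$ and arm $\downarrow$ to populate $|1,m\rangle$ and $|2,m\rangle$ equally. Only the nuclear moment would then remain for trapping.

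Equation (8) approaches this bound as $s\to0$, at the price of steeper field gradients. The bound was derived from the Zeeman shift alone. Cancelling the collisions thus does not lower the optimal sensitivity.

Little is gained by cancelling only the Zeeman curvature. At low field the curvature of a level is proportional to $(-1)^F(1-m^2/4)$. If its weighted sum vanishes, we may write

$$\kappa=\sum_{F,m}w_{F,m}\left[\delta_{F,2}-\tfrac47(-1)^F\left(1-\tfrac{m^2}{4}\right)\right].$$

The bracket takes only the values $3/7$, $4/7$ and 1. Its averages in the two arms differ by at most $4/7$, so $\kappa\le4/7$. Neither bound applies to dressing [7,8], which relies on level shifts induced by the drive itself.

As an example, take $s=1/3$. The trapping moment is half the usual one and $\kappa=1/3$. The projection noise of a static clock is recovered with nine times as many atoms.

In practice $v$ would be set once, by nulling the dependence of the clock frequency on $N$. It is a ratio of atomic constants and does not depend on the trap or the temperature. By (9), an error $\delta v$ leaves a thermal-gas shift

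$$\frac{2\hbar}{M}\,n\,\frac{a_{\uparrow\uparrow}-a_{\downarrow\downarrow}}{\kappa}=-\frac{4\hbar}{M}\,n\,d\,\delta v. \tag{14}$$

This is $1.9\,\delta v$ times the static collision shift. For the cloud of [1], with the same 5% control of atom number, $\delta v=10^{-3}$ contributes an uncertainty of $3\times10^{-14}$ in place of $10^{-11}$. The quadratic Zeeman shift contributes nothing.

## 6 A cycle with two microwave tones

The exact cycle is elaborate, and its arms have different magnetic moments at each instant. Much of its benefit can be obtained more simply.

Let arm $\downarrow$ spend a fraction $y-\delta$ of the time in $|1,-1\rangle$ and the rest in $|2,0\rangle$. Let arm $\uparrow$ spend $y+\delta$ in $|2,1\rangle$ and the rest in $|1,0\rangle$. Each arm needs one microwave transition. Both arms are trapped during one part of the cycle and nearly force-free during the other.

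From (3),

$$\sum w_{F,m}E_{F,m}=\frac{\hbar\omega}{2}\left[y(R_1+R_{-1})-2(1-y)R_0+\delta(R_1-R_{-1})-2y\epsilon x\right].$$

The required expansions are

$$R_1+R_{-1}=2+\tfrac34x^2+\tfrac3{64}x^4+\dots,\qquad R_1-R_{-1}=x-\tfrac38x^3+\dots,\qquad R_0=1+\tfrac12x^2-\tfrac18x^4+\dots$$

The linear and quadratic terms vanish for $y=4/7$ and $\delta=8\epsilon/7$. Then $\kappa=2y-1=1/7$, the trapping moment is $2\mu_B/7$, and the clock locks to

$$\omega_L=\omega\left[1-\tfrac32\epsilon x^3+\tfrac{15}{32}x^4+\dots\right]. \tag{15}$$

Near 1.85 G, a field singled out in Section 7, this is an offset of $-3$ mHz with a slope of $-5$ mHz/G. The quadratic coefficient has magnitude $2\ \mathrm{mHz/G^2}$, compared with $\beta=431\ \mathrm{Hz/G^2}$.

The same timing nearly cancels the collisions. Neglecting $\delta$, the difference $a_{2,1}-a_{1,1}=-4.97\,a_0$ in (2) is replaced by

$$\frac{a_{\uparrow\uparrow}-a_{\downarrow\downarrow}}{\kappa}=4(a_{2,1}-a_{1,1})-3(a_{2,0}-a_{1,0})=-0.6(4)\,a_0. \tag{16}$$

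We have used (11) and $a_{1,0}-a_{1,1}=0.36(3)\,a_0$, which is one third of the measured difference between the two $F=1$ channels [18].

There is a reason for the near cancellation. Two atoms in $|F,m\rangle$ have singlet probability $(1-m^2/4)/4$, which contains the same factor as the Zeeman curvature. If $a_{F,m}-a_T$ were exactly proportional to this probability within each manifold, (16) would vanish.

The remainder can be removed by appending steps 1–4 of Section 4. They have no Zeeman shift, and their $a_{\uparrow\uparrow}-a_{\downarrow\downarrow}=e-vd$ can take either sign. For the central value in (16), they would occupy about 8% of the time with $u=v=0$.

## 7 Finite periods and real pulses

The bound (4) establishes convergence but is too crude to select $t_0$. For the two-tone cycle we estimate the leading one-body correction with the usual high-frequency expansion [19]. Here $t_0$ denotes the duration of one pass through the cycle.

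An arm that alternates between two levels, spending a fraction $y$ in the first, sees the potential $\bar V(\mathbf r)+\dot f(t)D(\mathbf r)$. Here $D$ is the energy difference between the levels. The function $f$ is a zero-mean triangular wave of peak-to-peak height $y(1-y)t_0$.

Removing the phase $e^{-ifD/\hbar}$ from the wave function gives the Hamiltonian $(\mathbf p-f\nabla D)^2/2M+\bar V$. Its time average contains the ponderomotive energy

$$K=\frac{y^2(1-y)^2t_0^2}{24M}\,|\nabla D|^2, \tag{17}$$

with corrections of order $t_0^4$. At the cloud centre $y|\nabla D|\simeq Mg$. This gives $K=3Mg^2t_0^2/392$, or $h\times1.6$ Hz for $t_0=100$ µs.

Most of this energy is common to the two arms. The slopes $dD/dx$ are proportional to $\frac12\pm(\frac74x-\epsilon)$, and the trapped fractions are $\frac47\pm\frac87\epsilon$. To first order in $x$ and $\epsilon$,

$$K_\uparrow-K_\downarrow=2K\left(7x-4\epsilon-\tfrac43\epsilon\right)=14K\left(x-\tfrac{16}{21}\epsilon\right). \tag{18}$$

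The difference vanishes at $B=\frac47B_0=1.85$ G. After division by $\kappa$, it shifts the clock by 64 mHz per gauss of detuning from that field, and it falls as $t_0^2$. An excursion of 0.1 G thus costs about 6 mHz. In a static trap of equal stiffness, the corresponding excursion is 0.057 G and costs 1.4 Hz.

Several practical questions remain open.

- The exact cycle does not share this common-mode rejection. It needs a shorter period or an extrapolation in $t_0$, and it responds in first order to field noise at harmonics of $1/t_0$.
- We have not analysed finite pulse lengths, AC Zeeman shifts or pulse noise. These accumulate with the number of pulses and may well dominate an experiment. A fixed phase per pulse could be identified by varying the dark time, as in autobalanced Ramsey spectroscopy [20].
- Inelastic collisions lie outside the model. So do the low-field resonances predicted in mixed channels [17], although the only mixed-manifold pair used in Section 4 is pure triplet. If the sevenfold phase cycle is omitted, spin-changing collisions add a further loss.

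The figures above are therefore limits within the stated model. They are not a complete uncertainty budget for an instrument.

## 8 Spin squeezing

In [1], the collision shift caps the atom number and so motivates spin squeezing. Under (12) that cap disappears, and the density is limited by loss instead.

The two routes to better stability can also be combined. Equation (12) contains neither an inhomogeneous field nor a twisting term $S_z^2$. Every spin state, entangled or not, is therefore only rotated during the interrogation, however often the atoms collide. A state whose phase uncertainty is a fraction $\xi$ of the projection-noise value retains it, and (1) improves by the full factor $\xi$ at any $N$.

## References

1. V. Vuletić, I. D. Leroux and M. H. Schleier-Smith, "Microchip-based trapped-atom clocks," in *Atom Chips* (Wiley-VCH, 2011); arXiv:1104.4142.
2. D. M. Harber, H. J. Lewandowski, J. M. McGuirk and E. A. Cornell, Phys. Rev. A **66**, 053616 (2002).
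3. P. Rosenbusch, Appl. Phys. B **95**, 227 (2009).
4. C. Deutsch *et al.*, Phys. Rev. Lett. **105**, 020401 (2010).
5. R. Szmuk, V. Dugrain, W. Maineult, J. Reichel and P. Rosenbusch, Phys. Rev. A **92**, 012106 (2015).
6. M. Dupont-Nivet *et al.*, Phys. Rev. A **111**, 063106 (2025); arXiv:2501.12240.
7. L. Sárkány, P. Weiss, H. Hattermann and J. Fortágh, Phys. Rev. A **90**, 053416 (2014).
8. G. A. Kazakov and T. Schumm, Phys. Rev. A **91**, 023404 (2015).
9. K. Gibble and B. J. Verhaar, Phys. Rev. A **52**, 3370 (1995).
10. D. Kadio and Y. B. Band, "Analysis of a magnetically trapped atom clock," arXiv:physics/0608024.
11. A. Bonnin *et al.*, "Magic density in a self-rephasing ensemble of trapped ultracold atoms," arXiv:1807.06877.
12. U. Haeberlen and J. S. Waugh, Phys. Rev. **175**, 453 (1968).
13. S. Choi, N. Y. Yao and M. D. Lukin, Phys. Rev. Lett. **119**, 183603 (2017).
14. M. D. Barrett, New J. Phys. **17**, 053024 (2015).
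15. R. Kaewuam *et al.*, Phys. Rev. Lett. **124**, 083202 (2020).
16. S. T. Merkel, P. S. Jessen and I. H. Deutsch, Phys. Rev. A **78**, 023404 (2008).
17. E. G. M. van Kempen, S. J. J. M. F. Kokkelmans, D. J. Heinzen and B. J. Verhaar, Phys. Rev. Lett. **88**, 093201 (2002).
18. A. Widera *et al.*, New J. Phys. **8**, 152 (2006); values tabulated in Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).
19. S. Rahav, I. Gilary and S. Fishman, Phys. Rev. A **68**, 013820 (2003).
20. C. Sanner, N. Huntemann, R. Lange, C. Tamm and E. Peik, Phys. Rev. Lett. **120**, 053602 (2018).
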